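# A short proof of Matte Bon's extension theorem for topological full groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matte Bon proved that a nontrivial homomorphism from an alternating full group to another full group either has an injective germ map at some point, or extends to a morphism of pseudogroups defined on a symmetric power. We give a short, self-contained proof of the full statement. A diagonal argument replaces the finite-index arguments used to study confined subgroups, and a finite test set replaces the analysis of limits in the Chabauty space.

## 1. Introduction

### Definitions

We follow the conventions of [MB]. An *étale groupoid* $\mathcal G$ is a topological groupoid whose source and range maps $\mathsf s,\mathsf r$ are local homeomorphisms. Unit spaces are Hausdorff, but groupoids need not be. A *bisection* is an open set of arrows on which $\mathsf s$ and $\mathsf r$ are injective.

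The bisections form an inverse monoid $\widetilde{\mathcal G}$, the *pseudogroup* of $\mathcal G$. Its idempotents are the open sets of units. We write $T|_O$ for the product of a bisection $T$ with an idempotent $O$. A *continuous morphism* of pseudogroups is a map that preserves products, the unit space, the empty set, and all unions that are bisections.

The invertible elements of $\widetilde{\mathcal G}$ form the *full group* $\mathsf F(\mathcal G)$, which acts on the unit space. For $g\in\mathsf F(\mathcal G)$, we write $[g]_x$ for the arrow of $g$ with source $x$, and $gU$ for the image of a set $U$ of units.

From now on, the unit space of $\mathcal G$ is a Cantor space $X$. We assume that $\mathcal G$ is *minimal* (all orbits are dense) and *effective* (a bisection is determined by the partial homeomorphism it induces). Thus $F=\mathsf F(\mathcal G)$ is a group of homeomorphisms of $X$, and $[g]_x$ is the germ of $g$ at $x$.

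A *3-cycle* with clopen *base* $B$ is an element $c\in F$ such that $c^3=1$, the sets $B,cB,c^2B$ are disjoint, and $c$ is the identity outside their union. This union is the *support* of $c$, and may be empty. For $U\subset X$ open, let $A(U)$ be the group generated by the 3-cycles supported in $U$. We have $gA(U)g^{-1}=A(gU)$ for $g\in F$. The *alternating full group* is the normal subgroup $A=A(X)$ of $F$.

Let $X^{[r]}$ be the space of nonempty subsets of $X$ with at most $r$ points, topologised as a quotient of $X^r$. For $C\subset X$ clopen, the sets $C^{[r]}=\{Q:Q\subset C\}$ are clopen, and they separate points. Since $X^{[r]}$ is compact, these sets and their complements generate its topology.

The *symmetric power* $\mathcal G^{[r]}$ is an étale groupoid over $X^{[r]}$. Its arrows are the nonempty sets of at most $r$ arrows of $\mathcal G$ with distinct sources and distinct ranges. Operations are setwise, and the topology is the quotient topology from the corresponding tuples in $\mathcal G^r$. We identify $g\in F$ with the bisection of $\mathcal G^{[r]}$ consisting of the arrows $[g]_Q=\{[g]_x:x\in Q\}$, for $Q\in X^{[r]}$.

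### The theorem

**Theorem** (Matte Bon [MB, Theorem 7.1]). *Let $A\le G\le F$, let $\mathcal H$ be an étale groupoid over a compact space $Y$, and let $\rho\colon G\to\mathsf F(\mathcal H)$ be a homomorphism. Let $Z$ be the support of $\rho(A)$, that is, the closure of $\{y:[\rho(a)]_y\ne y\text{ for some }a\in A\}$. Exactly one of the following holds.*

*(i) $Z$ is empty, so $\rho$ factors through $G/A$.*

*(ii) For some $y\in Z$, the map $g\mapsto[\rho(g)]_y$ is injective on $G$.*

*(iii) $Z$ is nonempty and clopen, and for some $r\ge1$ the restriction $\rho|_A$ extends uniquely to a continuous morphism*
$$\tilde\rho\colon\widetilde{\mathcal G^{[r]}}\longrightarrow\widetilde{\mathcal H|Z}.$$
*Moreover, there is a homomorphism $\psi\colon G/A\to\mathsf F(\mathcal H)$ whose image centralises $\tilde\rho(G)$, such that $\rho(g)=\tilde\rho(g)\psi(gA)$ for all $g\in G$.*

Here $\mathcal H|Z$ consists of the arrows with source and range in $Z$. We regard $\mathsf F(\mathcal H|Z)$ as a subgroup of $\mathsf F(\mathcal H)$ by adding the units outside $Z$.

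### Previous work

The only proof I know is the one in [MB]. It has four stages.

1. B. H. Neumann's covering lemma shows that a confined subgroup (see §3) induces a finite-index subgroup of a rigid stabiliser on some open set [LM1, Proposition 3.8]. Two applications of this fact, proximality, and two double commutator arguments show that it contains the derived subgroup of a rigid stabiliser [MB, Theorem 3.7].
2. A six-step argument with multisections classifies the confined subgroups of $F$ [MB, Theorem 6.1]. It uses Nekrashevych's simplicity theorem and his covering result for multisections [Nek].
3. The resulting map from $Y$ to finite subsets of $X$ is proved continuous by taking limits of four semicontinuous maps into the Chabauty space.
4. The maps $\tilde\rho$ and $\psi$ are obtained from an equivalence of categories, applied to an auxiliary product groupoid.

Le Boudec and Matte Bon later removed proximality from stage 1 [LM2, Theorem 1.1]. Their result replaces that stage only. Gundelach [Gun] characterises the embeddings that admit a certain kind of equivariant map onto $X$, which is a related but different statement.

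### What is new

The contribution is a simpler proof, in which each of the four stages is replaced.

1. A diagonal argument shows that a confined subgroup induces *all* of $A(U)$ on some open set $U$. No finite-index subgroups occur.
2. The classification then follows in a few lines, by taking disjoint translates of a finite set.
3. Continuity follows because an open condition and a closed condition on one finite set of group elements are equivalent.
4. The morphism $\tilde\rho$ is written down directly, and $\psi$ is a formal consequence of its uniqueness.

No theorem about full groups or confined subgroups is assumed. Even the simplicity of $A$ is reproved.

I keep Matte Bon's overall plan of classifying the germ stabilisers and then extending $\rho$ germ by germ. The idea of conjugating a confining set by elements supported on displaced open sets comes from [LM1]. Its use to obtain elements of small support comes from [LM1] and [MB].

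## 2. Five elementary lemmas

The facts in this section are known. Lemmas 1 and 4 correspond to lemmas in [MB], and the last step in the proof of Lemma 4 is taken from there. Lemmas 2 and 3 follow the classical fragmentation and double commutator pattern, which goes back to Higman [Hig]. We write $[a,b]=aba^{-1}b^{-1}$.

**Lemma 1.** *Let $U\subset X$ be open.*

*(a) Every finite set of arrows of $\mathcal G|U$ with distinct sources and distinct ranges is contained in an element of $A(U)$.*

*(b) Given distinct points $x_1,\dots,x_k\in U$ and nonempty open sets $V_1,\dots,V_k\subset U$, some $a\in A(U)$ satisfies $ax_j\in V_j$ for all $j$. In particular, every $A(U)$-orbit in $U$ is infinite.*

*Proof.* Every $\mathcal G$-orbit meets every nonempty open set in infinitely many points. Hence (b) follows from (a).

In (a), we can factor each arrow through a new point of $U$. So we may assume that the sources and ranges are all distinct from one another. For each given arrow $\gamma\colon x\to x'$, choose an arrow $\delta$ from $x'$ to a new point of $U$, and bisections $S\ni\gamma$ and $T\ni\delta$. For a small clopen neighbourhood $B$ of $x$, the maps
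$$B\xrightarrow{\ S\ }S(B)\xrightarrow{\ T\ }TS(B)\xrightarrow{(TS)^{-1}}B$$
define a 3-cycle in $A(U)$ containing $\gamma$. If the neighbourhoods are small enough, these 3-cycles have disjoint supports. Take their product. ∎

Let $c$ be a 3-cycle with base $B$. For $C\subset B$ clopen, the *piece* $c_C$ is the 3-cycle equal to $c$ on $C\cup cC\cup c^2C$ and to the identity elsewhere. A finite clopen partition of $B$ expresses $c$ as a product of pieces.

**Lemma 2.** *Let $U\subset X$ be open and let $K\le F$. Suppose that every finite subset of $U$ lies in an open set $V$ with $[A(V),A(V)]\le K$. Then $A(U)\le K$.*

*Proof.* Let $c$ be a 3-cycle supported in $U$, with base $B$, and let $x\in B$. Choose $V\supset\{x,cx,c^2x\}$ as in the hypothesis. By Lemma 1(a), some $a\in A(V)$ agrees with $1,c,c^{-1}$ near $x,cx,c^2x$ respectively.

For every clopen $C\subset B$ inside a small enough neighbourhood of $x$, we have $c_C\in A(V)$ and $ac_Ca^{-1}=c_C^{-1}$. Therefore $c_C=[a,c_C]\in K$. By compactness, $B$ has a finite partition into such sets $C$. Hence $c\in K$. ∎

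**Lemma 3** (Nekrashevych [Nek]). *For every nonempty open $U\subset X$, the group $A(U)$ is simple.*

*Proof.* Let $1\ne h\in N\trianglelefteq A(U)$. Choose a nonempty open $V\subset U$ with $hV\cap V=\emptyset$. For $a,b\in A(V)$, the element $ha^{-1}h^{-1}\in A(hV)$ commutes with $b$, so $[a,b]=[[a,h],b]\in N$. By normality, $N$ contains $[A(gV),A(gV)]$ for all $g\in A(U)$. By Lemma 1(b), every finite subset of $U$ lies in such a set $gV$. Apply Lemma 2. ∎

**Lemma 4.** *Let $Q\subset X$ be finite. An element of $A$ is the identity near $Q$ if and only if it belongs to $N=A(X\setminus Q)$.*

*Proof.* Elements of $N$ are the identity near $Q$, because supports of 3-cycles are closed.

Conversely, let $g=c_m\cdots c_1$ be a product of 3-cycles that is the identity near $Q$. Put $w_k=c_k\cdots c_1$ and $w_0=1$. Choose $z\in X$ such that, for each $k$, the $c_k$-orbit of $z$ misses $w_{k-1}Q$. This excludes only finitely many points.

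Split $c_k=d_ke_k$ into two pieces so that the support of $d_k$ misses $z$ and the support of $e_k$ misses $w_{k-1}Q$. To do this, take for $e_k$ a small piece around the $c_k$-orbit of $z$, or $e_k=1$ if $c_kz=z$. Then $w_{k-1}^{-1}e_kw_{k-1}\in N$, so $w_kN=d_kw_{k-1}N$. By induction,
$$gN=dN,\qquad\text{where } d=d_m\cdots d_1.$$

We have $d\in A(X\setminus W)$ for some clopen neighbourhood $W$ of $z$. Let $U$ be the interior of the fixed set of $d$. It contains $W$, and it contains $Q$ because $d\in gN$. By Lemma 1(b), some $b\in A(U)$ maps $Q$ into $W$. Since $b$ commutes with $d$,
$$d=b^{-1}db\in A(X\setminus b^{-1}W)\le N.$$
Hence $g\in N$. ∎

The last lemma is P. M. Neumann's separation lemma [Neu], with its standard proof.

**Lemma 5.** *Let a group $H$ act on a set, and let $D,E$ be finite subsets. If every point of $D$ has an infinite orbit, then $hD\cap E=\emptyset$ for some $h\in H$.*

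*Proof.* Induct on $|D|$, the empty case being trivial. After translating $D$, we can pick $x\in D\setminus E$. For each $e\in E\cap Hx$, choose $h_e$ with $h_ex=e$. By induction, some $h$ moves $D\setminus\{x\}$ off $E\cup\bigcup_e h_eE$. If $hx\notin E$, then $h$ works. If $hx=e\in E$, then $h_e^{-1}h$ works. ∎

## 3. Confined subgroups

A subgroup $H\le F$ is *confined by $A$* if there are $g_1,\dots,g_n\in F\setminus\{1\}$ such that
$$\text{for every }a\in A\text{ there is an }i\text{ with }a^{-1}g_ia\in H.\tag{$*$}$$

**Proposition 6.** *Assume $(*)$, and let $Q$ be the set of points of $X$ with finite $H$-orbit. Then $|Q|<n$ and $A(X\setminus Q)\le H$.*

*Proof.* A *frame* is a family $(g_i,U_i)_{i=1}^n$ in which the $g_i\in F$ satisfy $(*)$, the $U_i$ are pairwise disjoint nonempty open sets, and $g_iU_i\cap U_j=\emptyset$ for all $i,j$.

Frames exist. Each of the given $g_i$ moves infinitely many points, so we can choose $x_1,\dots,x_n$ successively so that the $2n$ points $x_i,g_ix_i$ are distinct. Take small neighbourhoods $U_i$ of the $x_i$. A frame remains a frame if we shrink the $U_i$, or conjugate it to $(bg_ib^{-1},bU_i)$ with $b\in A$.

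Given a frame, let $L=A(U_1)\times\dots\times A(U_n)\le A$. An element $a=a_1\cdots a_n\in L$ acts as $a_i$ on $U_i$ and trivially on $g_iU_i$. Therefore
$$a^{-1}g_ia=g_ia_i\quad\text{on }U_i.\tag{1}$$
The right-hand side depends only on the $i$-th coordinate of $a$, and it determines that coordinate.

**Step 1: $H\cap A(W)\ne1$ for every nonempty open set $W$.**

Take a frame and points $x_j\in U_j$. By Lemma 1(b), we can conjugate so that all the points $x_j$ and $g_i^{-1}x_j$ lie in $W$. After shrinking each $U_j$ around $x_j$, the groups $L$ and $g_i^{-1}Lg_i$ all lie in $A(W)$.

Each $A(U_j)$ is infinite, so there are $n+1$ elements of $L$, any two of which differ in every coordinate. Two of them, say $a$ and $b$, satisfy $(*)$ with the same index $i$. By (1), the elements $a^{-1}g_ia$ and $b^{-1}g_ib$ of $H$ are distinct. Thus
$$1\ne(a^{-1}g_ia)^{-1}(b^{-1}g_ib)=a^{-1}\,(g_i^{-1}ab^{-1}g_i)\,b\in H\cap A(W).$$

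**Step 2: for every frame, there is an $i$ with $A(U_i)\le H$.**

Call $u\in A(U_i)$ *realised* if some $h_u\in H$ agrees with $g_iu$ on $U_i$. Suppose that every $A(U_i)$ contained an unrealised element $a_i$. By (1), the product $a=a_1\cdots a_n$ would then violate $(*)$. So there is an index $i$ for which **every** $u\in A(U_i)$ is realised.

Fix this $i$, and let $u\in A(U_i)$. The element $k=h_{\mathrm{id}}^{-1}h_u\in H$ agrees with $u$ on $U_i$. Hence, for every $v\in H\cap A(U_i)$,
$$uvu^{-1}=kvk^{-1}\in H.$$
So $H\cap A(U_i)$ is normal in $A(U_i)$. It is nontrivial by Step 1, and therefore equals $A(U_i)$ by Lemma 3.

**Step 3: conclusion.**

Call a finite set *good* if it lies in an open set $V$ with $A(V)\le H$. Goodness is invariant under $H$.

Among any $n$ pairwise disjoint finite sets $D_1,\dots,D_n$, one is good. Indeed, by Lemma 1(b) we can conjugate a frame so that $D_i\subset U_i$ for all $i$, and then Step 2 applies.

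A good singleton has an infinite $H$-orbit, so $|Q|<n$. By Lemma 5, any finite $D\subset X\setminus Q$ has $n$ pairwise disjoint $H$-translates. One of them is good, so $D$ is good. Lemma 2 now gives $A(X\setminus Q)\le H$. ∎

## 4. Proof of the theorem

Let $G$ act on $Y$ through $\rho$, and put
$$H_y=\{g\in G:[\rho(g)]_y=y\}.$$
The chain rule $[\rho(gh)]_y=[\rho(g)]_{hy}[\rho(h)]_y$ shows that $H_y$ is a subgroup fixing $y$, that $H_{gy}=gH_yg^{-1}$, and that
$$[\rho(g)]_y=[\rho(h)]_y\iff h^{-1}g\in H_y.\tag{2}$$
For each $g$, the set $\{y:g\in H_y\}=\rho(g)\cap Y$ is open in $Y$. Also, $Z$ is the closure of $\{y:A\not\le H_y\}$. Thus (ii) holds exactly when $H_y=1$ for some $y\in Y$.

Case (i) clearly excludes the other two cases. We show in §4.3 that (iii) excludes (ii). In §§4.1, 4.2 and 4.4 we assume that (i) and (ii) both fail, and we prove (iii).

### 4.1. The map to the symmetric power

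The open sets $\{y:g\in H_y\}$, for $g\ne1$, cover $Y$. By compactness, there are $g_1,\dots,g_n\in G\setminus\{1\}$ such that every $H_y$ contains one of them. Since $H_{ay}=aH_ya^{-1}$, every $H_y$ satisfies $(*)$.

Let $q(y)$ be the set of points of $X$ with finite $H_y$-orbit. This definition and Proposition 6 give
$$q(gy)=gq(y)\quad(g\in G),\qquad |q(y)|<n,\qquad A(X\setminus q(y))\le H_y.\tag{3}$$

Let $U\subset X$ be clopen. For each $x\in U$, some $n$ elements of $A(U)$ send $x$ to $n$ distinct points. The same elements do this for every point near $x$. By compactness, there is a finite set $\Sigma\subset A(U)$ with $|\Sigma x|\ge n$ for all $x\in U$. By (3),
$$q(y)\cap U=\emptyset\ \Longrightarrow\ \Sigma\subset H_y\ \Longrightarrow\ \Sigma\text{ fixes }y\ \Longrightarrow\ q(y)\cap U=\emptyset.$$
The last implication holds because $\Sigma$ then preserves $q(y)$, which has fewer than $n$ points.

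The three conditions are therefore equivalent. The second is open in $y$ and the third is closed. Hence $\{y:q(y)\cap U=\emptyset\}$ is clopen.

Taking $U=X$ shows that $\{y:q(y)\ne\emptyset\}=\{y:A\not\le H_y\}$ is clopen, so it equals $Z$. This set is $G$-invariant. As it is nonempty, $r=n-1$ is at least $1$. Taking $U=X\setminus C$ shows that $q^{-1}(C^{[r]})$ is clopen for every clopen $C$. Thus
$$q\colon Z\to X^{[r]}$$
is continuous and $G$-equivariant.

### 4.2. The extension

Let $y\in Z$, and let $\xi\in\mathcal G^{[r]}$ have source $q(y)$. By Lemma 1(a), $\xi=[a]_{q(y)}$ for some $a\in A$. Define
$$\theta(\xi,y)=[\rho(a)]_y.$$
If $b$ is another choice, then $b^{-1}a$ is the identity near $q(y)$. It lies in $H_y$ by Lemma 4 and (3). So $\theta$ is well defined, by (2).

The arrow $\theta(\xi,y)$ goes from $y$ to $y'=ay\in Z$, and $q(y')=\mathsf r(\xi)$. For $\eta$ with source $\mathsf r(\xi)$, the chain rule gives
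$$\theta(\eta\xi,y)=\theta(\eta,y')\,\theta(\xi,y),\qquad\theta(\xi^{-1},y')=\theta(\xi,y)^{-1}.\tag{4}$$

For a bisection $T$ of $\mathcal G^{[r]}$, set
$$\tilde\rho(T)=\{\theta(\xi,y):\xi\in T,\ y\in Z,\ q(y)=\mathsf s(\xi)\}.$$
In terms of the open sets $O_a=\mathsf s(T\cap a)\subset X^{[r]}$, we have
$$T=\bigcup_{a\in A}a|_{O_a},\qquad\tilde\rho(T)=\bigcup_{a\in A}\rho(a)|_{q^{-1}(O_a)}.\tag{5}$$
So $\tilde\rho(T)$ is open. The source map is injective on it, because $y$ determines $\xi\in T$. By (4), $\tilde\rho(T)^{-1}=\tilde\rho(T^{-1})$, so the range map is injective on it too. Hence $\tilde\rho(T)$ is a bisection of $\mathcal H|Z$.

By (4), $\tilde\rho$ preserves products. By its definition, it preserves unions and the empty set, and it sends $a\in A$ to $\rho(a)|_Z$. In particular, it sends the unit space to $Z$. Thus $\tilde\rho$ is a continuous morphism extending $\rho|_A$.

### 4.3. Uniqueness, and why (iii) excludes (ii)

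Here we assume only that $Z$ is clopen and that, for some $r\ge 1$, a continuous morphism $\varphi\colon\widetilde{\mathcal G^{[r]}}\to\widetilde{\mathcal H|Z}$ extends $\rho|_A$.

Since $\varphi$ preserves idempotents, it maps open subsets of $X^{[r]}$ to open subsets of $Z$, preserving unions and finite intersections. For $y\in Z$, the clopen sets $O$ with $y\in\varphi(O)$ form an ultrafilter of clopen sets. They are therefore the clopen neighbourhoods of a unique point $p(y)\in X^{[r]}$. Taking unions gives $\varphi(O)=p^{-1}(O)$ for every open $O$. Conjugating $O$ by $a\in A$ gives $\varphi(aO)=a\varphi(O)$, so $p$ is $A$-equivariant.

Let $a\in A(X\setminus p(y))$. Then $a$ is the identity on a clopen set $C\supset p(y)$, so $a|_O=O$ for $O=C^{[r]}$. Applying $\varphi$ gives $\rho(a)|_{\varphi(O)}=\varphi(O)$. Since $y\in\varphi(O)$, we get $a\in H_y$. Hence
$$A(X\setminus p(y))\le H_y\qquad\text{for all }y\in Z,$$
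which rules out (ii).

By this inclusion and the equivariance of $p$, the set $p(y)$ consists exactly of the points with finite $(A\cap H_y)$-orbit. So $p$ is determined by $\rho$. The first formula of (5), which uses only Lemma 1(a), now gives
$$\varphi(T)=\bigcup_{a\in A}\rho(a)|_{p^{-1}(O_a)}.$$
Thus $\varphi$ is determined by $\rho$ and $r$.

### 4.4. The homomorphism $\psi$

Let $g\in G$. Since $A$ is normal in $G$ and $Z$ is $G$-invariant, the map
$$T\longmapsto\rho(g)^{-1}\,\tilde\rho(gTg^{-1})\,\rho(g)$$
is also a continuous morphism to $\widetilde{\mathcal H|Z}$ extending $\rho|_A$. By uniqueness, it equals $\tilde\rho$. So for every $h\in G$ we have, in $\mathsf F(\mathcal H)$,
$$\rho(g)\tilde\rho(h)\rho(g)^{-1}=\tilde\rho(ghg^{-1})=\tilde\rho(g)\tilde\rho(h)\tilde\rho(g)^{-1}.$$
Hence $\psi(g):=\tilde\rho(g)^{-1}\rho(g)$ centralises $\tilde\rho(G)$. It follows that
$$\psi(gh)=\tilde\rho(h)^{-1}\psi(g)\rho(h)=\psi(g)\psi(h).$$
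The homomorphism $\psi$ is trivial on $A$, so it descends to $G/A$, and $\rho(g)=\tilde\rho(g)\psi(gA)$. This proves (iii) and completes the proof of the theorem. ∎
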